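\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\Arb{{\rm Arb}}
\def\tr{\operatorname{tr}}
\def\eps{\epsilon}
\def\esub{\subseteq}
\def\FR#1#2{\frac{#1}{#2}}
\def\FL#1{\left\lfloor{#1}\right\rfloor}
\def\CL#1{\left\lceil{#1}\right\rceil}
\def\N#1{\Vert#1\Vert}

\begin{document}

\title{Decomposition of Graphs into the Fewest Forests:\\
Degree Bounds and Thinness for Every Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-2.5pc}
\begin{abstract}
The Nine Dragon Tree Theorem restricts one forest in a decomposition of a
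multigraph into forests.  We restrict all of them, without adding a forest.
For $0<\eps\le\FR12$, every multigraph $G$ of arboricity at most $k$ decomposes
into $k$ forests in which each vertex $v$ has degree
$(1\pm\eps)d_G(v)/k\pm O(\log\FR1\eps)$.  Hence $k$ forests of maximum degree at
most $d$ suffice when $\Delta(G)\le k(d-O(\log d))$.  The method proves a common
strengthening of the Nash-Williams Theorem and, up to a constant factor, the
partition theorem of Marcus, Spielman, and Srivastava: a partition of vectors
into $k$ independent sets can be chosen so that every set also obeys
Kadison--Singer bounds.  In particular, a graph whose edges have effective
resistance at most $\alpha$ decomposes into the minimum number of forests, and
has a maximum packing of spanning trees, with every member
$O(\alpha)$-spectrally thin.
\end{abstract}

\baselineskip 16pt

\section{Introduction}

Our graphs are finite and may have parallel edges but no loops.  The
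{\it arboricity} $\Upsilon(G)$ is the least $k$ such that $E(G)$ can be
partitioned into $k$ forests.  Nash-Williams~\cite{NW} proved that
$\Upsilon(G)=\CL{\Arb(G)}$, where the {\it fractional arboricity} $\Arb(G)$ is
the largest value of $\FR{|E(H)|}{|V(H)|-1}$ over subgraphs $H$ with at least two
vertices.  His theorem counts the forests but does not control their shape.
One would like to know what can be demanded of them without needing more.

For a single forest, the answer is the {\it Nine Dragon Tree (NDT) Theorem}:
when $\Arb(G)\le k+\FR d{k+d+1}$, there is a decomposition into $k+1$ forests in
which the last is {\it $d$-bounded}, meaning that its maximum degree is at most
$d$.  This was conjectured by Montassier, Ossona de Mendez, Raspaud, and
Zhu~\cite{MORZ}.  Chen, Kim, Kostochka, West, and Zhu~\cite{CKKWZ} treated
$k\le2$, and Jiang and Yang~\cite{JY} proved it in general.  For bounds on the
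components of the last forest, see Mies and Moore~\cite{MM}.  In all of this
work, the other $k$ forests are unrestricted.

We consider the problem of restricting every forest.  Let $\Upsilon_d(G)$ be the
least number of $d$-bounded forests that decompose $G$.  It is at least
$\Upsilon(G)$ and at least $\Delta(G)/d$.  Truszczy\'nski proposed that these
are essentially the only obstructions.

\begin{conjecture}[\rm Truszczy\'nski \cite{Tr}]\label{trusz}
If $d\ge2$, then $\Upsilon_d(G)\le\max\{\Upsilon(G),\CL{\Delta(G)/d}+1\}$.
\end{conjecture}

Wdowinski~\cite{Wd} disproved Conjecture~\ref{trusz} and asked for the least
$c_d$ such that always
$\Upsilon_d(G)\le(c_d+o(1))\max\{\Upsilon(G),\Delta(G)/d\}$.  He showed that
$1+\FR1{4d+6}\le c_d\le2$.  For simple graphs and fixed $d$, he obtained the
conjectured bound up to a lower-order number of extra forests.

Kriesell conjectured that a union of $k$ edge-disjoint spanning trees can be
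decomposed into $k$ spanning trees whose degrees at each vertex differ by at most
a function of $k$.  H\"orsch~\cite{Ho} proved this with the function $22\log k$
(logarithms are base $2$); see~\cite{IPST} for an improvement when $k=2$.  When
$\Delta(G)/k$ is bounded and $k$ is large, this error dwarfs the average degree
$d_G(v)/k$.  Our first result has no dependence on $k$ and uses no extra forest.

\begin{theorem}\label{degrees}
If $\Upsilon(G)\le k$ and $0<\eps\le\FR12$, then $G$ decomposes into forests
$F_1,\ldots,F_k$ such that, for every $i$ and every vertex $v$,
$$\left|d_{F_i}(v)-\FR{d_G(v)}k\right|\le\eps\,\FR{d_G(v)}k+44\log\FR1\eps+356.$$
\end{theorem}

\begin{corollary}\label{dbounded}
Fix $d\ge2$.  If $\Upsilon(G)\le k$ and $\Delta(G)\le kd$, then $G$ decomposes
into $k$ forests in which each vertex $v$ has degree within $44\log d+357$ of
$d_G(v)/k$.  Also, if the number $d'=d-44\log d-357$ is positive, then
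$\Upsilon_d(G)\le\max\{\Upsilon(G),\CL{\Delta(G)/d'}\}$.
\end{corollary}

Thus $\Upsilon_d(G)$ equals $\Upsilon(G)$ whenever $\Delta(G)\le d'\Upsilon(G)$,
while equality is impossible when $\Delta(G)>d\Upsilon(G)$.  Moreover,
$c_d=1+O(\FR{\log d}d)$, which matches Wdowinski's lower bound except for the
logarithm.  Theorem~\ref{degrees} also applies to the $k$ unrestricted forests
in the NDT Theorem, and to any $k$ edge-disjoint spanning trees of a graph.

Degree bounds are one instance of a much larger family of constraints that can
be imposed on an optimal decomposition.  Our main result is stated for vectors.

\begin{definition}\label{load}
Let $M$ be a matroid on a finite set $E$.  A set $X\esub E$ is
{\it $k$-decomposable} if it can be partitioned into $k$ independent sets, some
possibly empty.  We call $M$ {\it linear} if there are complex vectors $x_e$ for
$e\in E$ whose linearly independent subfamilies are the independent sets of $M$.

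For a family $u=(u_e)_{e\in E}$ of complex vectors, let
$S_u(X)=\sum_{e\in X}u_eu_e^*$.  A {\it load system} on $E$ is a list
$u^1,\ldots,u^t$ of such families, which need not be related to $M$.  The
{\it load} of a set $X$ is $\max_j\N{S_{u^j}(X)}$, using the operator norm.  The
{\it weight} of an element $e$ is $\sum_j\N{u^j_e}^2$.
\end{definition}

The forests of a graph are the independent sets of a linear matroid: let $x_e$
be the difference of the unit vectors indexed by the endpoints of $e$.

\begin{theorem}\label{main}
Let $M$ be a linear matroid whose ground set $E$ is $k$-decomposable.  Given a
load system in which $E$ has load at most $1$ and every element has weight at
most $\delta$, there is a partition of $E$ into $k$ independent sets, each
with load at most $C(\delta+\FR1k)$, where $C=22000$.
\end{theorem}

Even for $t=1$, neither term can be omitted: some set has load at least $1/k$
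when $E$ has load $1$, and a single element can have load $\delta$.  Without the
requirement of independence, the statement is the theorem of Marcus, Spielman,
and Srivastava~\cite{MSS} that solved the Kadison--Singer problem, with a worse
constant.

The closest earlier result is due to Anari and Oveis Gharan~\cite{AO}.  When
$t=1$ and the vectors $u_e$ themselves contain $k$ disjoint bases, they find
{\it one} basis with load $O(\delta+\FR1k)$.  Repeating their theorem does not
give a partition, since deleting that basis may leave a set that is not
$(k-1)$-decomposable.  In frame theory, Bodmann, Casazza, Paulsen, and
Speegle~\cite{BCPS} obtained the optimal number of bases with no bound on their
loads, while Freeman and Speegle~\cite{FS} obtained spanning sets of bounded load
but not the optimal number of them.

A subgraph $F$ of $G$ is {\it $\beta$-spectrally thin} if $x^TL_Fx\le\beta x^TL_Gx$
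for all real $x$, where $L_F$ and $L_G$ are the Laplacian matrices.  Such a
subgraph contains at most a fraction $\beta$ of every edge cut.  Harvey and
Olver~\cite{HO} deduced from~\cite{MSS} that a connected graph whose edges have
effective resistance at most $\alpha$ has an $O(\alpha)$-spectrally thin spanning
tree.  Kathuria~\cite{Ka} recently made one tree thin for several weightings at
once.  We obtain thinness for all members of an optimal covering or packing.

\begin{corollary}\label{thin}
Let $G$ be a connected graph with at least two vertices whose edges have
effective resistance at most $\alpha$.  Then $G$ decomposes into $\Upsilon(G)$
forests that are all $2C\alpha$-spectrally thin.  Also, $G$ has a largest family
of edge-disjoint spanning trees whose members are all $3C\alpha$-spectrally thin.
\end{corollary}

\begin{remark}\label{limits}
We have not optimized the constants, and we give no efficient algorithm.
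Corollary~\ref{dbounded} and H\"orsch's Theorem together bound the error in the
degrees by $O(\log\min\{k,d\})$ for $k,d\ge2$.  We have not been able to replace
this with an absolute constant.  Wdowinski's examples show that some error is
necessary.
\end{remark}

Our approach is to split $E$ repeatedly into two sets, each needing half of the
forests and carrying about half of the load.  The load can tolerate a small
error, but the number of forests cannot.  To obtain an exact split, we first move
the vectors representing $M$ into nearly isotropic position
(Lemma~\ref{scale}).  In that position, two disjoint sets that satisfy simple
norm bounds always extend to an exact split (Lemma~\ref{extend}).  The theorem
of~\cite{MSS} then supplies two such sets, leaving so little unassigned that it
does not matter how the extension distributes the rest (Lemma~\ref{split}).

The scaling is due to Barthe~\cite{Ba} and Forster~\cite{Fo}.  Counting vectors
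by a trace appears in~\cite{BCPS}, and repeated halving with summable errors
appears in~\cite{FS,HO}.  The new ingredients are Lemma~\ref{extend} and its use
with a small unassigned set.  We prove Theorem~\ref{main} in
Section~\ref{sec:split} and Theorem~\ref{degrees} in Section~\ref{sec:deg}.

\section{General Lemmas}\label{sec:gen}

For Hermitian matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.
We use two known theorems.

\begin{theorem}[\rm Edmonds and Fulkerson \cite{EF}]\label{partition}
Let $M_1,\ldots,M_k$ be matroids on $E$ with rank functions $r_1,\ldots,r_k$.
There is a partition of $E$ into sets $I_1,\ldots,I_k$ with each $I_j$
independent in $M_j$ if and only if $|A|\le\sum_jr_j(A)$ for all $A\esub E$.
\end{theorem}

\begin{theorem}[\rm Marcus, Spielman, and Srivastava {\cite[Theorem 1.4]{MSS}}]
\label{mss}
Let $z_1,\ldots,z_m$ be independent random vectors in $\CC^n$, each with finite
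support, and let $\theta>0$.  If $\sum_i\EE\,z_iz_i^*\preceq I$ and
$\EE\N{z_i}^2\le\theta$ for all $i$, then with positive probability
$\sum_iz_iz_i^*\preceq(1+\sqrt\theta)^2I$.
\end{theorem}

The statement in~\cite{MSS} assumes $\sum_i\EE\,z_iz_i^*=I$.  Our form follows by
writing $I-\sum_i\EE\,z_iz_i^*$ as a sum of matrices $yy^*$ with
$\N y^2\le\theta$ and including these constant vectors $y$.

The first lemma is the scaling theorem of Barthe and Forster, in the form that
we need.  We include a short proof.

\begin{lemma}\label{scale}
Let $M$ be a linear matroid of rank $n\ge1$ whose ground set $E$ is
$k$-decomposable.  For every $\lambda>1$, there are unit vectors $v_e\in\CC^n$
that represent $M$ and satisfy $S_v(E)\preceq\lambda kI$.
\end{lemma}
\begin{proof}
Represent $M$ by vectors $x_e\in\CC^n$.  Extend each of the $k$ independent sets
to a basis by adding new elements.  Deleting these elements at the end only
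decreases $S_v(E)$, so we may assume that $E$ is the disjoint union of bases
$B_1,\ldots,B_k$.  For $s\in\RR^E$, let
$$Z(s)=\sum_{e\in E}\exp(s_e)\,x_ex_e^*\qquad\hbox{and}\qquad
\phi(s)=k\ln\det Z(s)-\sum_{e\in E}s_e.$$
Keeping only the terms indexed by $B_j$ yields
$\det Z(s)\ge|\det B_j|^2\exp(\sum_{e\in B_j}s_e)$.  Multiplying these $k$
inequalities shows that $\phi$ is bounded below.

For $\mu>0$, let $s$ minimize $\phi(s)+\mu\N s^2$.  Now
$\mu\N s^2\le\phi(0)-\inf\phi$ and $\nabla\phi(s)=-2\mu s$.  Hence
$\N{\nabla\phi(s)}\le2\sqrt{\mu(\phi(0)-\inf\phi)}$, which tends to $0$ with
$\mu$.

Let $y_e=\exp(s_e/2)Z(s)^{-1/2}x_e$.  These vectors represent $M$, and
$\sum_ey_ey_e^*=I$.  Since $\partial\phi/\partial s_e=k\N{y_e}^2-1$, for small
$\mu$ we have $\N{y_e}^2\ge1/(\lambda k)$ for all $e$.  Set $v_e=y_e/\N{y_e}$.
\end{proof}

Unit vectors can be counted using a trace.  If $A\esub X$, and $P$ is the
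orthogonal projection onto a subspace containing $v_e$ for all $e\in A$, then
\begin{equation}\label{count}
|A|\le\sum_{e\in X}\N{Pv_e}^2=\tr(PS_v(X)).
\end{equation}
Also, $\tr(PS)\le c\tr P$ whenever $P$ is an orthogonal projection and
$S\preceq cI$.

The next lemma is the source of exactness.  Note that it imposes no separate
condition on the elements outside $X_0\cup Y_0$.

\begin{lemma}\label{extend}
Let $a$ and $b$ be positive integers with sum $k$.  Let unit vectors
$v_e\in\CC^n$ represent $M$, with $S_v(E)\preceq\lambda kI$, where
$1\le\lambda<1+\FR1{kn}$.  If $X_0$ and $Y_0$ are disjoint subsets of $E$ such that
$$S_v(X_0)\preceq\lambda aI\qquad\hbox{and}\qquad S_v(Y_0)\preceq\lambda bI,$$
then $E$ can be partitioned into an $a$-decomposable set containing $X_0$ and a
$b$-decomposable set containing $Y_0$.
\end{lemma}
\begin{proof}
Let $r$ be the rank function of $M$, and let $Z_0=E-X_0-Y_0$.  Take $a$ copies of
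$M$ in which the elements of $Y_0$ are made into loops, and take $b$ copies in
which the elements of $X_0$ are made into loops.  By Theorem~\ref{partition}, it
suffices to prove for each $A\esub E$ that
\begin{equation}\label{goal}
|A|\le a\,r(A-Y_0)+b\,r(A-X_0).
\end{equation}

Let $P$, $Q$, and $R$ be the orthogonal projections onto the spans of the vectors
indexed by $A-Y_0$, by $A-X_0$, and by $A\cap Z_0$, respectively.  The third
subspace lies in each of the first two, so $P-R$ and $Q-R$ are also orthogonal
projections.  Using~\eqref{count}, we compute
\begin{align*}
|A\cap X_0|&\le\tr(PS_v(X_0))\le\tr(RS_v(X_0))+\lambda a\tr(P-R),\\
|A\cap Y_0|&\le\tr(QS_v(Y_0))\le\tr(RS_v(Y_0))+\lambda b\tr(Q-R),\\
|A\cap Z_0|&\le\tr(RS_v(Z_0)).
\end{align*}
The three terms involving $S_v$ on the right sum to $\tr(RS_v(E))$, which is at
most $\lambda k\tr R$.  Since $a+b=k$, the multiples of $\tr R$ cancel when we
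add the inequalities, leaving
$$|A|\le\lambda\,(a\tr P+b\tr Q).$$
The quantity in parentheses is the right side of~\eqref{goal}.  It is an integer
at most $kn$, so multiplying it by $\lambda$ increases it by less than $1$.
Since $|A|$ is an integer, \eqref{goal} holds.
\end{proof}

\section{Splitting without Extra Forests}\label{sec:split}

We now choose the sets $X_0$ and $Y_0$.  Placing a vector in a random summand of
a direct sum is the device used in~\cite{MSS} to obtain partitions.  We use three
summands, with the third chosen rarely.

\begin{lemma}\label{split}
Let $M$ be a linear matroid whose ground set $E$ is $k$-decomposable, and let $a$
and $b$ be positive integers with sum $k$.  Given a load system in which $E$ has
load at most $1$ and every element has weight at most $\delta$, let
$$\gamma=\left(1+\sqrt{3(\delta+1/k)}\right)^2-1.$$
There is a partition of $E$ into an $a$-decomposable set $X$ with load at most
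$\FR ak+\gamma$ and a $b$-decomposable set $Y$ with load at most
$\FR bk+\gamma$.
\end{lemma}
\begin{proof}
We may assume $E\ne\varnothing$.  Let $n$ be the rank of $M$, fix $\lambda$ with
$1<\lambda<1+\FR1{kn}$, and obtain unit vectors $v_e$ from Lemma~\ref{scale}.
For $e\in E$, concatenate vectors to form
$$w_e=\left(\FR{v_e}{\sqrt{\lambda k}},\ \pm u^1_e,\ \ldots,\ \pm u^t_e\right),$$
where all signs are uniformly random and independent.  Let $W$ be the space
containing these vectors.  Because of the signs, $\sum_e\EE\,w_ew_e^*$ is block
diagonal.  Its blocks are $S_v(E)/(\lambda k)$ and the matrices $S_{u^j}(E)$, so
$\sum_e\EE\,w_ew_e^*\preceq I$.  Also $\N{w_e}^2\le\delta+1/k$.

Define positive numbers with sum $1$ by
$$p_1=\FR a{(1+\gamma)k},\qquad p_2=\FR b{(1+\gamma)k},\qquad
p_3=\FR\gamma{1+\gamma}.$$
Independently of all other choices, give each element $e$ a label in $\{1,2,3\}$,
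using label $i$ with probability $p_i$.  When $e$ has label $i$, let
$z_e\in W\oplus W\oplus W$ equal $w_e/\sqrt{p_i}$ in the $i$th summand and $0$ in
the others.  The matrix $\sum_e\EE\,z_ez_e^*$ is the direct sum of three copies of
$\sum_e\EE\,w_ew_e^*$, and $\EE\N{z_e}^2\le3(\delta+1/k)$.  By Theorem~\ref{mss},
some outcome satisfies $\sum_ez_ez_e^*\preceq(1+\gamma)I$.

In this outcome, let $E_i$ be the set of elements with label $i$.  The diagonal
blocks of $\sum_ez_ez_e^*$ do not depend on the signs, and they yield
$$S_v(E_i)\preceq(1+\gamma)p_i\lambda kI\qquad\hbox{and}\qquad
S_{u^j}(E_i)\preceq(1+\gamma)p_iI$$
for all $i$ and $j$.  Thus $S_v(E_1)\preceq\lambda aI$ and
$S_v(E_2)\preceq\lambda bI$, and the loads of $E_1,E_2,E_3$ are at most
$\FR ak,\FR bk,\gamma$, respectively.

By Lemma~\ref{extend}, we can partition $E$ into an $a$-decomposable set $X$
containing $E_1$ and a $b$-decomposable set $Y$ containing $E_2$.  Since
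$X\esub E_1\cup E_3$ and $Y\esub E_2\cup E_3$, their loads are as claimed.
\end{proof}

Both of our theorems are proved by iterating Lemma~\ref{split}.

\begin{definition}\label{halving}
A {\it piece} is a pair $(X,m)$ such that $X$ is $m$-decomposable.  To
{\it halve} it is to partition $X$ to form pieces $(X_1,\FL{m/2})$ and
$(X_2,\CL{m/2})$.  For an integer $K\ge2$, a {\it $K$-halving} starts with
$(E,k)$ and halves pieces with $m>K$ until none remain.  The pieces at the end
are {\it final}.
\end{definition}

The final pieces partition $E$, and their second coordinates sum to $k$.  When
$(X,m)$ is halved, the new second coordinates lie between $m/3$ and $2m/3$.  If
$m_1,\ldots,m_\ell$ are the second coordinates of the pieces halved on the way to
a given final piece, then they all exceed $K$, and hence
\begin{equation}\label{sum}
\sum_{i=1}^\ell\FR1{\sqrt{m_i}}\le
\FR1{\sqrt K}\sum_{j\ge0}\left(\FR23\right)^{j/2}<\FR6{\sqrt K}.
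\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\beta=\delta+1/k$ and $K=54^2$.  We construct a $K$-halving in which each
piece $(X,m)$ has load at most $\kappa\beta m$ for a number $\kappa\ge1$ assigned
to that piece.  Since $\beta k\ge1$, we may assign $\kappa=1$ to $(E,k)$.

Consider such a piece with $m>K$.  After we divide the vectors of the load system
by $\sqrt{\kappa\beta m}$, the load of $X$ is at most $1$, and the weights are at
most $1/m$.  Halve the piece by applying Lemma~\ref{split} to the restriction of
$M$ to $X$.  Here
$$\gamma=\left(1+\sqrt{6/m}\right)^2-1\le6/\sqrt m.$$
In the original load system, a new piece $(X',m')$ has load at most
$$\left(\FR{m'}m+\gamma\right)\kappa\beta m\le(1+3\gamma)\kappa\beta m',$$
so we may assign $(1+18/\sqrt m)\kappa$ to it.

By~\eqref{sum}, the number assigned to a final piece is at most
$\exp(108/\sqrt K)$, which equals $\exp(2)$.  Hence every final piece has load at
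most $\exp(2)K\beta$, which is less than $22000\beta$.  Partition each final
piece $(X,m)$ arbitrarily into $m$ independent sets.  This produces $k$ sets, and
taking a subset does not increase the load.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thin}]
Let $G$ have $n$ vertices.  Effective resistances of edges are at most $1$, so we
may assume $\alpha\le1$.  With $x_e$ representing the forests of $G$ as in the
introduction, $L_F=\sum_{e\in E(F)}x_ex_e^*$.  Let $u_e=(L_G^+)^{1/2}x_e$, where
$L_G^+$ is the pseudoinverse of $L_G$.  Now $E(G)$ has load $1$, the weight of an
edge is its effective resistance, and a subgraph with load at most $\beta$ is
$\beta$-spectrally thin.

By Kirchhoff's Theorem, the effective resistance of an edge is the probability
that it lies in a uniformly random spanning tree.  Hence
$n-1\le\alpha|E(G)|\le\alpha\Upsilon(G)(n-1)$.  Thus $1/\Upsilon(G)\le\alpha$, and
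Theorem~\ref{main} with $k=\Upsilon(G)$ yields the first statement.

For a partition of $V(G)$ into $s$ parts, every spanning tree has at least $s-1$
edges joining distinct parts, so $G$ has at least $(s-1)/\alpha$ such edges.  By
the Tree Packing Theorem~\cite{NW61,Tu}, the maximum number $\tau$ of
edge-disjoint spanning trees satisfies $\tau\ge\FL{1/\alpha}\ge1/(2\alpha)$.
Apply Theorem~\ref{main} to the union of $\tau$ such trees, keeping the same
vectors $u_e$.  The resulting $\tau$ forests have $\tau(n-1)$ edges in total, so
they are spanning trees.  Each has load at most $C(\alpha+2\alpha)$.
\end{proof}

The constraints may also come from other matroids.  Aharoni and
Berger~\cite{AB} proved that a set that is $k$-decomposable in two matroids can
be partitioned into $2k$ common independent sets; see~\cite{AMPSZ} for algorithms
and for more matroids.  For linear matroids, we can put the entire loss on the
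additional matroids and keep the number of sets at $k$.

\begin{corollary}\label{matroids}
If $E$ is $k$-decomposable in each of the linear matroids $M_0,\ldots,M_t$, then
$E$ can be partitioned into $k$ sets that are independent in $M_0$ and are
$C(t+2)$-decomposable in each of $M_1,\ldots,M_t$.
\end{corollary}
\begin{proof}
For $1\le j\le t$, use Lemma~\ref{scale} to represent $M_j$ by unit vectors
$v^j_e$ with $S_{v^j}(E)\preceq2kI$, and let $u^j_e=v^j_e/\sqrt{2k}$.  Apply
Theorem~\ref{main} to $M_0$, with $\delta=t/(2k)$.  Each resulting set $X$
satisfies $S_{v^j}(X)\preceq C(t+2)I$.  By~\eqref{count}, each subset $A$ of $X$
has size at most $C(t+2)$ times its rank in $M_j$.  Now
Theorem~\ref{partition} applies.
\end{proof}

\section{The Case of Vertex Degrees}\label{sec:deg}

In the proof of Theorem~\ref{main}, the errors from halving are small while $m$
is large.  The constant factor is lost when the final pieces are partitioned
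arbitrarily.  For degrees, we can instead treat the final pieces using
H\"orsch's Theorem.

\begin{theorem}[\rm H\"orsch \cite{Ho}]\label{horsch}
If a graph is the union of $m$ edge-disjoint spanning trees, then it decomposes
into spanning trees $T_1,\ldots,T_m$ such that
$|d_{T_i}(v)-d_{T_j}(v)|\le22\log m$ for all $i$, $j$, and $v$.
\end{theorem}

\begin{lemma}\label{small}
If $\Upsilon(H)\le m$, then $H$ decomposes into forests $F_1,\ldots,F_m$ such that
$|d_{F_i}(v)-d_H(v)/m|\le22\log m+1$ for all $i$ and $v$.
\end{lemma}
\begin{proof}
Decompose $H$ into $m$ spanning forests.  Add a new vertex $z$, and extend each
forest to a spanning tree by adding a new edge from $z$ to each component.  Let
$H'$ be the union of these trees.  Obtain $T_1,\ldots,T_m$ by applying
Theorem~\ref{horsch} to $H'$, and let $F_i=T_i-z$.

For $v\in V(H)$, averaging yields $|d_{T_i}(v)-d_{H'}(v)/m|\le22\log m$.  A tree
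has at most one edge joining $v$ and $z$, so both $d_{T_i}(v)-d_{F_i}(v)$ and
$(d_{H'}(v)-d_H(v))/m$ lie in $[0,1]$.
\end{proof}

For large $m$, we encode the degrees as a load system.

\begin{lemma}\label{degsplit}
Suppose $\Upsilon(H)\le m$ and $m\ge81$.  Let $m_1=\FL{m/2}$, $m_2=\CL{m/2}$, and
$\eta=21/\sqrt m$.  There is a decomposition of $H$ into spanning subgraphs $H_1$
and $H_2$ with $\Upsilon(H_i)\le m_i$ such that, for $i\in\{1,2\}$ and
$v\in V(H)$,\\
$\phantom{0}$\quad(1) $d_{H_i}(v)/m_i\le(1+\eta)\max\{d_H(v)/m,\,2\}$, and\\
$\phantom{0}$\quad(2) $d_{H_i}(v)/m_i\ge(1-\eta)\,d_H(v)/m$ if $d_H(v)/m\ge2$.
\end{lemma}
\begin{proof}
Orient $H$ so that the outdegree $d^+(v)$ and indegree $d^-(v)$ differ by at most
$1$ at each vertex $v$.  (Join a new vertex to the vertices of odd degree, and
follow Eulerian circuits.)  Let $c^+(v)=\max\{d^+(v),m\}$ and
$c^-(v)=\max\{d^-(v),m\}$.  If $d_H(v)\ge2m$, then $d^+(v),d^-(v)\ge m$, and
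otherwise $d^+(v),d^-(v)\le m$.  Hence $c^+(v)+c^-(v)=\max\{d_H(v),2m\}$.

Let ${\bf 1}_v$ be the unit vector indexed by $v$.  For an edge $e$ directed from
$x$ to $y$, let $u^1_e={\bf 1}_x/\sqrt{c^+(x)}$ and
$u^2_e={\bf 1}_y/\sqrt{c^-(y)}$.  For $X\esub E(H)$, the matrix $S_{u^1}(X)$ is
diagonal, and its entry at $v$ is the number of edges of $X$ leaving $v$, divided
by $c^+(v)$.  The analogous statement holds for $u^2$ and entering edges.  Thus
$E(H)$ has load at most $1$, and every edge has weight at most $2/m$.

Apply Lemma~\ref{split} to the forests of $H$, with $(a,b)=(m_1,m_2)$.  Here
$\gamma=(1+3/\sqrt m)^2-1\le7/\sqrt m$, so $\gamma m/m_i\le3\gamma\le\eta$.
Adding the bounds for the edges leaving and entering $v$ yields
$$d_{H_i}(v)\le\left(\FR{m_i}m+\gamma\right)\max\{d_H(v),2m\},$$
which proves (1).  If $d_H(v)\ge2m$, then subtracting the bound for $H_{3-i}$
from $d_H(v)$ yields $d_{H_i}(v)\ge(\FR{m_i}m-\gamma)d_H(v)$, which proves (2).
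\end{proof}

\begin{proof}[Proof of Theorem~\ref{degrees}]
Let $K=\CL{(252/\eps)^2}$, and use Lemma~\ref{degsplit} to construct a
$K$-halving of $(E(G),k)$.  Fix a final piece $(E(H),m)$ and a vertex $v$.  Let
$\eta_1,\ldots,\eta_\ell$ be the values of $\eta$ used on the way to this piece.
By~\eqref{sum}, $\sum_i\eta_i\le126/\sqrt K\le\eps/2$.

Let $D=d_G(v)/k$.  Applying Lemma~\ref{degsplit}(1) at each step yields
$$\FR{d_H(v)}m\le\exp(\eps/2)\max\{D,2\}\le(1+\eps)D+3.$$
If $(1-\eps)D\ge2$, then by induction Lemma~\ref{degsplit}(2) applies at each
step, since $D\prod_{i\le j}(1-\eta_i)\ge(1-\eps)D\ge2$ for all $j$.  In this
case $d_H(v)/m\ge(1-\eps)D$.  Otherwise, $d_H(v)/m\ge0>(1-\eps)D-2$.  Hence always
$$\left|\FR{d_H(v)}m-D\right|\le\eps D+3.$$

Decompose each final piece using Lemma~\ref{small}.  We obtain $k$ forests in
all, and in each the degree of $v$ differs from $D$ by at most
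$\eps D+22\log K+4$.  Since $K\le(253/\eps)^2$, we have
$22\log K+4\le44\log\FR1\eps+356$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dbounded}]
For the first statement, set $\eps=1/d$ in Theorem~\ref{degrees}, so that
$\eps\,d_G(v)/k\le1$.  For the second, apply the first with
$k=\max\{\Upsilon(G),\CL{\Delta(G)/d'}\}$.  Each degree in each forest is then at
most $d'+44\log d+357$, which equals $d$.
\end{proof}

Finally, the two kinds of restriction can be imposed together.

\begin{theorem}\label{both}
Given a load system in which $E(G)$ has load at most $1$ and every edge has
weight at most $\delta$, the forests in Theorem~\ref{degrees} can be chosen so
that each has load at most $10^5\eps^{-2}(\delta+\FR1k)$.
\end{theorem}
\begin{proof}
Follow the proof of Theorem~\ref{degrees}, maintaining the bound $\kappa\beta m$
on the load of each piece as in the proof of Theorem~\ref{main}.  When halving a
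piece, append the given load system, divided by $\sqrt{\kappa\beta m}$, to the two
families used in Lemma~\ref{degsplit}.  The weights are now at most $3/m$.  Since
$m>504^2$, we still have $\gamma=(1+\sqrt{12/m})^2-1\le7/\sqrt m$.  Hence the
degree estimates are unchanged, and each step multiplies $\kappa$ by at most
$1+\eta$.  Each forest lies in a final piece, whose load is at most
$(1+\eps)K\beta$, and $(1+\eps)K\le10^5\eps^{-2}$.
\end{proof}

\end{document}
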